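\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\vnt}{\mathbin{\bar\otimes}}
\numberwithin{equation}{section}

\begin{document}

\title[A Dichotomy for Subsystems and Quotients of Matrix Algebras]{A Dichotomy for Tensor Products of Operator Subsystems and Quotients of Matrix Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paulsen and Zheng proved that the operator system spanned by the Cuntz isometries, which is the dual of a subsystem of a matrix algebra, is $C^*$-nuclear. We treat an arbitrary operator system $\cl R\subseteq M_n$ and its dual $\cl R^d$. Either both are $C^*$-nuclear, or $\cl R\otimes_{\min}\cl A=\cl R\otimes_{\max}\cl A$ holds exactly for the nuclear $C^*$-algebras $\cl A$, and $\cl R^d\otimes_{\min}\cl A=\cl R^d\otimes_{\max}\cl A$ holds exactly for those with the weak expectation property. The first case occurs if and only if $\cl R$ has the lifting property. As an application, we show that the multivariable Ando theorem of Paulsen and Zheng is special to row and column spaces: its analogue for any other space of matrices characterizes the weak expectation property.
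\end{abstract}
\maketitle

\section{Introduction}

Let $\cl S_n$ be the span of the identity, the Cuntz isometries $S_1,\dots,S_n$ and their adjoints. Paulsen and Zheng \cite{PZ15} proved that $\cl S=\cl S_n$ is $C^*$-nuclear, which means that
\begin{equation}\label{pair}
\cl S\otimes_{\min}\cl A=\cl S\otimes_{\max}\cl A
\end{equation}
for all unital $C^*$-algebras $\cl A$. They also identified the dual of $\cl S_n$ with a subsystem $E_n'$ of $M_{n+1}$, so that $\cl S_n$ is a quotient of $M_{n+1}$. Their theorem amounts to a multivariable form of Ando's theorem \cite{AND73} valid in every unital $C^*$-algebra, and it implies that $E_n'$ has the lifting property.

Some other systems of this kind behave in the opposite way. Farenick, Kavruk and Paulsen \cite{FP12,FKP13,KAV12} found quotients of matrix algebras for which \eqref{pair} forces $\cl A$ to have the weak expectation property (WEP). Kavruk \cite{KAV15} found a subsystem of a matrix algebra for which \eqref{pair} forces $\cl A$ to be nuclear. Recently, Dor-On and Russell \cite{DR26} showed that the operator system of a graph is $C^*$-nuclear precisely when the graph is $2$-chordal. Each of these results depends on the particular form of the system.

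We prove that these two extremes are the only possibilities. For every operator system $\cl R\subseteq M_n$, exactly one of the following holds (Theorems \ref{mainQ} and \ref{mainR}).
\begin{enumerate}
\item[(a)] Both $\cl R$ and its dual $\cl R^d$ are $C^*$-nuclear.
\item[(b)] The system $\cl R$ satisfies \eqref{pair} if and only if $\cl A$ is nuclear, and $\cl R^d$ satisfies \eqref{pair} if and only if $\cl A$ has the WEP.
\end{enumerate}
Case (a) occurs exactly when every maximal unital completely positive (ucp) map on $\cl R^d$ generates an injective von Neumann algebra. Since $B(\ell^2)$ is not nuclear, it follows that \emph{a subsystem of $M_n$ is $C^*$-nuclear if and only if it has the lifting property}, and that its dual is $C^*$-nuclear if and only if it is exact. The theorem of Paulsen and Zheng is the case $\cl R=E_n'$.

Counterparts for $C^*$-algebras have just appeared. Roydor \cite{ROY26} proves that an exact $C^*$-algebra with the local lifting property is nuclear (this is also proved in \cite{LLP26}), and that every separable unital non-nuclear $C^*$-algebra with the lifting property detects the WEP. These theorems do not transfer directly to operator systems through the usual $C^*$-covers. Indeed, the universal $C^*$-algebra $C_u^*(\cl S_n)$ is not nuclear, while the $C^*$-envelope of $\cl R\subseteq M_n$ is always finite dimensional. Our link with von Neumann algebras is instead a dilation theorem for quotients of $M_n$, which replaces the explicit dilation of row contractions used in \cite{PZ15}. We do not rely on \cite{ROY26,LLP26}, but we claim no priority for what the free group arguments of Sections 3 and 4 may share with them.

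Section 2 contains the dilation theorem and a sufficient condition for $C^*$-nuclearity. In Section 3, we construct representations of free groups that commute with a given non-injective von Neumann algebra. In Section 4, we prove the dichotomy and draw its consequences. In Section 5, we find all spaces of matrices for which the Ando theorem and the lifting theorem of \cite{PZ15} remain true.

We close the introduction with the known results that we need. The general theory can be found in \cite{KPTT11,KPTT13}. Representations are unital, and $\cl A$ always denotes a unital $C^*$-algebra.

\begin{defn}
We call $(\cl S,\cl A)$ a \textbf{nuclear pair} if \eqref{pair} holds at all matrix levels. An element $x$ of an operator system is \textbf{strictly positive}, written $x\gg0$, if $x\geq\epsilon1$ for some $\epsilon>0$. A \textbf{null subspace} of $M_n$ is a self-adjoint subspace with no nonzero positive element.
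\end{defn}

\begin{prop}[\cite{KPTT11}]\label{basic}
For an operator system $\cl S$, the inclusion $\cl S\otimes_{\max}\cl A\subseteq C_u^*(\cl S)\otimes_{\max}\cl A$ is a complete order embedding. If $\phi$ and $\psi$ are ucp maps on $\cl S$ and $\cl A$ with commuting ranges, then $\phi\cdot\psi:x\otimes a\mapsto\phi(x)\psi(a)$ is ucp on $\cl S\otimes_{\max}\cl A$. For both min and max, $M_k(\cl S\otimes\cl A)=\cl S\otimes M_k(\cl A)$.
\end{prop}

\begin{prop}[\cite{KPTT13,KAV14,KAV15}]\label{duality}
Let $\cl S$ be a finite dimensional operator system.
\begin{enumerate}
\item The positive elements of $\cl S^d\otimes_{\min}\cl A$ are the completely positive maps $\cl S\to\cl A$.
\item $\cl S$ has the lifting property if and only if $(\cl S,B(\cl H))$ is a nuclear pair for all $\cl H$, if and only if $\cl S^d$ is exact. In that case $(\cl S,\cl A)$ is a nuclear pair whenever $\cl A$ has the WEP.
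\item $\cl S$ has the double commutant expectation property (DCEP) if and only if $(\cl S,C^*(\bb F_\infty))$ is a nuclear pair.
\item $\cl S$ is $C^*$-nuclear exactly when $\cl S^d$ is.
\end{enumerate}
\end{prop}

\begin{prop}[\cite{FP12,KAV14}]\label{quotients}
Let $\cl J\subseteq M_n$ be a null subspace and let $q:M_n\to\cl Q=M_n/\cl J$ be the quotient map.
\begin{enumerate}
\item $\cl Q$ has the lifting property, and its ucp maps correspond to the ucp maps on $M_n$ that vanish on $\cl J$.
\item $q\otimes\id$ maps the strictly positive elements of $M_n(\cl A)$ onto those of $\cl Q\otimes_{\max}\cl A$.
\item For an operator system $\cl R\subseteq M_n$, the dual $\cl R^d$, with the normalized trace as unit, is such a quotient, with $q(c)(x)=\frac1n\sum_{i,j}c_{ij}x_{ij}$.
\end{enumerate}
\end{prop}

\begin{lemma}\label{extension}
Let $\cl R\subseteq M_n$. Then $(\cl R^d,\cl A)$ is a nuclear pair if and only if, for every $k$, each unital map $\cl R\to M_k(\cl A)$ that is strictly positive in $\cl R^d\otimes_{\min}M_k(\cl A)$ has a completely positive extension $M_n\to M_k(\cl A)$.
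\end{lemma}
\begin{proof}
The map $q\otimes\id$ sends the Choi matrix of $\Phi:M_n\to M_k(\cl A)$ to $\frac1n\Phi|_{\cl R}$. This gives the statement without the word ``unital''. A strictly positive $\phi$ has $\phi(I)$ invertible, and conjugation by $\phi(I)^{-1/2}$ makes it unital.
\end{proof}

\begin{defn}
A \textbf{dilation} of a ucp map $\phi:\cl S\to B(\cl H)$ is a ucp map $\phi':\cl S\to B(\cl H\oplus\cl H')$ whose compression to $\cl H$ is $\phi$. We call $\phi$ \textbf{maximal} if $\cl H$ reduces $\phi'(\cl S)$ for every dilation $\phi'$.
\end{defn}

\begin{prop}[\cite{DM05,ARV08}]\label{maximal}
Every ucp map has a maximal dilation. If $\cl S$ generates a $C^*$-algebra $\cl C$, then a maximal map on $\cl S$ has a unique ucp extension to $\cl C$, and this extension is a representation.
\end{prop}

It is immediate from the definition that direct sums and direct summands of maximal maps are maximal. Hence, if $\phi$ is maximal, so is its composition with any normal representation of $\phi(\cl S)''$.

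\begin{prop}[\cite{KIR93,PIS96}]\label{wep}
Let $W_1,W_2,\dots$ be the free unitary generators of $C^*(\bb F_\infty)$. Then $\cl A$ has the WEP provided that, for all $s,k$ and all $a_j\in M_k(\cl A)$,
\[ \Bigl\|\sum_{j=1}^sW_j\otimes a_j\Bigr\|_{\max}\leq\Bigl\|\sum_{j=1}^sW_j\otimes a_j\Bigr\|_{\min}. \]
\end{prop}

We also use the standard theory of injective von Neumann algebras \cite{CON76,BO08}. Injectivity passes to commutants, corners and crossed products by $\bb R$. A von Neumann algebra with the WEP is injective. If $\cl N$ is injective, then the product map on $\cl N\otimes\cl N'$ is min-continuous. Finally, $\cl A$ is nuclear if and only if $\cl A^{**}$ is injective.

\section{Maximal Dilations and $C^*$-Nuclearity of Quotients of $M_n$}

In this section $\cl Q=M_n/\cl J$, where $\cl J$ is a null subspace. The following theorem says that a ucp map on $\cl Q$ can be dilated to a maximal one without losing a commuting representation. For $\cl S_n$, this role is played by the refinement of Bunce's dilation in \cite[Lemma 2.4]{PZ15}. The space $\cl L$ in our proof is a relative of the dilation subspace that Evert and Helton \cite{EH19} use for matrix points of free spectrahedra.

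\begin{thm}\label{dilation}
Every maximal ucp map on $\cl Q\otimes_{\max}\cl A$ has the form $\phi\cdot\sigma$, where $\sigma$ is a representation of $\cl A$, $\phi$ is a maximal ucp map on $\cl Q$, and the ranges of $\phi$ and $\sigma$ commute.
\end{thm}

The hypothesis on $\cl J$ enters through the following observation.

\begin{lemma}\label{functionals}
Every self-adjoint functional on $\cl J$ extends to a positive functional on $M_n$. Moreover, some faithful state on $M_n$ vanishes on $\cl J$.
\end{lemma}
\begin{proof}
The restrictions of the positive functionals form a convex cone in the finite dimensional real space $(\cl J_{sa})^*$. If this cone were not the whole space, it would lie in a closed half-space through the origin. Some nonzero element of $\cl J_{sa}$ would then be nonnegative under all positive functionals, which is impossible. For the second claim, add $\Tr$ to a positive extension of $-\Tr|_{\cl J}$ and normalize.
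\end{proof}

\begin{proof}[Proof of Theorem \ref{dilation}]
By Propositions \ref{basic} and \ref{maximal}, the given map extends to a representation of $C_u^*(\cl Q)\otimes_{\max}\cl A$ on a Hilbert space $\cl H$. It therefore equals $\phi\cdot\sigma$ for a ucp map $\phi$ and a commuting representation $\sigma$. We must show that $\phi$ is maximal.

The minimal Stinespring dilation of $(\phi\circ q)\cdot\sigma$ consists of commuting representations $\gamma$ of $M_n$ and $\hat\sigma$ of $\cl A$ on some $\cl K\supseteq\cl H$. The compression of $\hat\sigma$ to $\cl H$ is multiplicative, so $\cl H$ reduces $\hat\sigma$. Hence $\cl K=[\gamma(M_n)\cl H]$, where brackets denote closed span, and $\gamma$ is the minimal Stinespring dilation of $\phi\circ q$. The subspace
\[ \cl L=\cl K\ominus[\cl H+\gamma(\cl J)\cl H] \]
also reduces $\hat\sigma$. We claim that $\cl L=0$.

Let $c_1,\dots,c_t$ be a self-adjoint basis of $\cl J$. By Lemma \ref{functionals}, there are positive functionals $\omega_i^\pm$ on $M_n$ with $\omega_i^\pm(c_j)=\pm\delta_{ij}$. Let $y_i^+$ and $y_i^-$ be the positive and negative parts of $P_{\cl L}\gamma(c_i)|_{\cl L}$, and put
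\[ \theta(c)=\sum_{i=1}^t\bigl(\omega_i^-(c)y_i^++\omega_i^+(c)y_i^-\bigr),\qquad c\in M_n. \]
Then $\theta:M_n\to B(\cl L)$ is completely positive, its range commutes with $\hat\sigma(\cl A)|_{\cl L}$, and $\theta(c)=-P_{\cl L}\gamma(c)|_{\cl L}$ for $c\in\cl J$. With $D=1\oplus(1+\theta(I))^{-1/2}$, define a ucp map $\chi:M_n\to B(\cl H\oplus\cl L)$ by
\[ \chi(c)=D\begin{pmatrix}\phi(q(c))&P_{\cl H}\gamma(c)|_{\cl L}\\ P_{\cl L}\gamma(c)|_{\cl H}&P_{\cl L}\gamma(c)|_{\cl L}+\theta(c)\end{pmatrix}D. \]
All four entries vanish for $c\in\cl J$, the off-diagonal ones by the definition of $\cl L$. Thus $\chi=\phi'\circ q$ for a ucp map $\phi'$ on $\cl Q$, whose range commutes with $\sigma'=\hat\sigma|_{\cl H\oplus\cl L}$. Now $\phi'\cdot\sigma'$ dilates the maximal map $\phi\cdot\sigma$. It follows that $P_{\cl L}\gamma(c)|_{\cl H}=0$ for all $c\in M_n$. Since $\cl K=[\gamma(M_n)\cl H]$, the claim is proved.

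Finally, let $\phi_1$ be any dilation of $\phi$, acting on $\cl H\oplus\cl H_1$, and let $\gamma_1$ be a Stinespring dilation of $\phi_1\circ q$. By the claim and the uniqueness of the minimal Stinespring dilation of $\phi\circ q$,
\[ [\gamma_1(M_n)\cl H]=[\cl H+\gamma_1(\cl J)\cl H]. \]
The right side is orthogonal to $\cl H_1$, because $\phi_1\circ q$ vanishes on $\cl J$. So $\cl H$ is invariant under the self-adjoint set $\phi_1(\cl Q)$, and $\phi$ is maximal.
\end{proof}

\begin{cor}\label{tame}
If $\phi(\cl Q)''$ is injective for every maximal ucp map $\phi$ on $\cl Q$, then $\cl Q$ is $C^*$-nuclear.
\end{cor}
\begin{proof}
A maximal dilation of a unital complete order embedding of $\cl Q\otimes_{\max}\cl A$ is again such an embedding. Write it as $\phi\cdot\sigma$, as in Theorem \ref{dilation}. The algebra $\cl N=\phi(\cl Q)''$ is injective and $\sigma(\cl A)\subseteq\cl N'$, so $\phi\cdot\sigma$ is completely positive on $\cl Q\otimes_{\min}\cl A$. Hence the min and max cones agree.
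\end{proof}

The next two lemmas prepare for the converse. The first is an abstract form of the argument in \cite[Lemma 2.2]{PZ15}.

\begin{lemma}\label{multdomain}
Let $(\cl Q,\cl A)$ be a nuclear pair. Let $\phi$ be a maximal ucp map on $\cl Q$, with extension $\pi$ to $C_u^*(\cl Q)$, and let $\psi:\cl A\to\phi(\cl Q)'$ be ucp. Then $\pi\cdot\psi$ extends to a ucp map on $C_u^*(\cl Q)\otimes_{\min}\cl A$.
\end{lemma}
\begin{proof}
The map $\phi\cdot\psi$ is ucp on $\cl Q\otimes_{\min}\cl A$, so it has a ucp extension $\Theta$ to $C_u^*(\cl Q)\otimes_{\min}\cl A$. By Proposition \ref{maximal}, $\Theta(c\otimes1)=\pi(c)$ for all $c$. Thus $C_u^*(\cl Q)\otimes1$ lies in the multiplicative domain of $\Theta$, and $\Theta(c\otimes a)=\pi(c)\psi(a)$.
\end{proof}

\begin{lemma}\label{products}
If $(\cl Q,\cl A)$ is a nuclear pair, then so is $(\cl Q,\tilde{\cl A})$ for every $\ell^\infty$-product $\tilde{\cl A}=\prod_kM_{n_k}(\cl A)$.
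\end{lemma}
\begin{proof}
Matrix algebras over $\tilde{\cl A}$ are products of the same kind, so it suffices to compare the cones at the first level. Let $T=(T_k)\in M_n(\tilde{\cl A})$ be self-adjoint with min-positive image, and let $\epsilon>0$. By Proposition \ref{quotients}, there are $Z_k\in\cl J\otimes M_{n_k}(\cl A)$ such that $P_k=T_k+\epsilon1+Z_k\geq0$. Take a state $\omega$ vanishing on $\cl J$ with $\omega\geq c\Tr$ for some $c>0$. Then
\[ c(\Tr\otimes\id)(P_k)\leq(\omega\otimes\id)(P_k)=(\omega\otimes\id)(T_k+\epsilon1). \]
So the diagonal entries of the positive $n\times n$ matrices $P_k$ are uniformly bounded, and hence so are the $P_k$. Therefore $(Z_k)\in\cl J\otimes\tilde{\cl A}$, and the image of $T+\epsilon1$ is max-positive.
\end{proof}

\section{Free Groups and Non-Injective von Neumann Algebras}

The goal of this section is the following proposition. We write $\lambda$ for the left regular representation of a group $\bb F$, and $L(\bb F)=\lambda(\bb F)''$.

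\begin{prop}\label{free}
Let $\cl N$ be a non-injective von Neumann algebra, $s\geq1$ and $\epsilon>0$. For some $m$, with $\bb F$ the free group on generators $g_{ji}$ ($1\leq j\leq s$, $1\leq i\leq m$), there exist commuting normal representations $\nu$ of $\cl N$ and $\rho$ of $L(\bb F)$ on a Hilbert space $\cl H$, elements $y_1,\dots,y_m\in\cl N$, and a unit vector $\xi\in\cl H$, such that
\begin{equation}\label{almost}
T_j=\sum_{i=1}^m\nu(y_i)\rho(\lambda(g_{ji}))\quad\text{satisfies}\quad\|T_j\xi-\xi\|<\epsilon,\quad\|T_j^*\xi-\xi\|<\epsilon
\end{equation}
for $1\leq j\leq s$.
\end{prop}

We start from the Connes--Haagerup criterion \cite[Lemma 2.2]{HAA85}: if $\cl M$ is finite and not injective, then there are a nonzero central projection $p$ and unitaries $u_1,\dots,u_m$ of $p\cl M$ with $\|\sum_iu_i\otimes\bar u_i\|_{\min}<m$. A standard reduction gives a version for all von Neumann algebras.

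\begin{lemma}\label{gap}
Let $\cl N$ be non-injective and $\delta>0$. There exist $m\geq1/\delta$, a nonzero projection $p\in\cl N$, unitaries $u_1,\dots,u_m$ of $p\cl Np$ with $\|\sum_iu_i\otimes\bar u_i\|_{\min}\leq\delta m$, and a state on $p\cl Np$ that is invariant under every $\Ad u_i$.
\end{lemma}
\begin{proof}
Passing to a direct summand, we may assume that $\cl N$ is finite or properly infinite. In both cases there is a conditional expectation $E$, not necessarily normal, onto a non-injective semifinite subalgebra $\cl N_0$. In the finite case, take $\cl N_0=\cl N$. In the properly infinite case, Takesaki duality \cite{TAK73} gives $\cl N\cong\cl N_0\rtimes\bb R$ with $\cl N_0$ semifinite. Here $\cl N_0$ cannot be injective, and we obtain $E$ by averaging the dual action with an invariant mean.

The finite projections of $\cl N_0$ increase to $1$. If all the corresponding corners were injective, a limit of expectations onto them would show that $\cl N_0$ is injective. So some finite corner is not injective. The criterion then gives a finite projection $p\in\cl N_0$ and unitaries $u_1,\dots,u_{m_0}$ of $p\cl N_0p$ with $\|\sum_iu_i\otimes\bar u_i\|_{\min}=cm_0$ and $c<1$. Necessarily $m_0\geq2$. For the $m=m_0^l$ products of length $l$ of these unitaries, the corresponding norm is at most $c^lm$. Take $l$ large, and use the state $\tau\circ E$, where $\tau$ is a tracial state on $p\cl N_0p$.
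\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
Choose $\delta>0$ with $4\epsilon^{-2}(2s\delta+\sqrt{2s\delta})<1$, and apply Lemma \ref{gap}. Put
\[ r=\frac{2}{\epsilon\sqrt m},\qquad\theta=2s\delta m+\sqrt{2sm}. \]
Then $r^2\theta<1$, and in particular $r<1$.

Represent $\cl N$ in standard form on $L^2(\cl N)$, with modular conjugation $J$. The subspace $\cl K=JpJL^2(\cl N)$ reduces $\cl N$. The operators $v_i=Ju_iJ$ are unitaries on $\cl K$ that commute with $\cl N$, and $\|\sum_iv_i\otimes\bar v_i\|\leq\delta m$.

The invariant state on $p\cl Np$ is a weak$^*$ limit of normal states. By Day's convexity argument, there are normal states $\omega$ on $\cl N$, supported by $p$, for which $\max_i\|u_i\omega u_i^*-\omega\|$ is arbitrarily small. If $\xi_0$ represents $\omega$ in the natural cone, then $u_iv_i\xi_0$ lies in the cone and represents $u_i\omega u_i^*$. The Powers--St\o rmer inequality \cite{HAA75} gives $\|u_iv_i\xi_0-\xi_0\|^2\leq\|u_i\omega u_i^*-\omega\|$. As $u_iv_i$ is unitary on $p\cl K$, we can thus choose a unit vector $\xi_0\in p\cl K$ with
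\begin{equation}\label{central}
\|u_iv_i\xi_0-\xi_0\|=\|u_i^*v_i^*\xi_0-\xi_0\|<r\epsilon/2,\qquad1\leq i\leq m.
\end{equation}

By \cite{HAA79}, the function $g\mapsto r^{|g|}$ is positive definite on $\bb F$, where $|g|$ is the word length. Let $(\rho_r,\cl K_r,\zeta)$ be its GNS triple. Let $v$ be the representation of $\bb F$ on $\cl K$ with $v(g_{ji})=v_i$. Set
\[ \cl H=\cl K\otimes\cl K_r,\quad\nu(y)=y|_{\cl K}\otimes1,\quad\rho_0=v\otimes\rho_r,\quad\xi=\xi_0\otimes\zeta,\quad y_i=\frac{u_i}{rm}. \]

We first show that $\rho_0$ extends normally to $L(\bb F)$. Let $X_k=\sum_{|g|=k}v(g)\otimes\overline{v(g)}$. Then $X_0=1$ and $\|X_1\|\leq2s\delta m$. For $k\geq1$ we have $X_1X_k=X_{k+1}+b_kX_{k-1}$, where $b_1=2sm$ and $b_k=2sm-1$ for $k\geq2$. Since $2s\delta m\,\theta+2sm\leq\theta^2$, induction gives $\|X_k\|\leq\theta^k$. Hence, for every unit vector $\eta\in\cl K$,
\[ \sum_{g\in\bb F}|\langle\rho_0(g)(\eta\otimes\zeta),\eta\otimes\zeta\rangle|^2=\sum_{k\geq0}r^{2k}\langle X_k(\eta\otimes\bar\eta),\eta\otimes\bar\eta\rangle\leq\sum_{k\geq0}(r^2\theta)^k<\infty. \]
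A square summable positive definite function is a coefficient of $\lambda$ \cite[13.8.6]{DIX77}. So each $\eta\otimes\zeta$ generates a subrepresentation of $\rho_0$ that embeds in $\lambda$. These subrepresentations span a dense subspace of $\cl H$. Therefore $\rho_0=\rho\circ\lambda$ for a normal representation $\rho$ of $L(\bb F)$, which commutes with $\nu$.

It remains to check \eqref{almost}. Since $|g_{ji}^{-1}g_{ji'}|=2$ for $i\neq i'$,
\[ \Bigl\|\frac1{rm}\sum_{i=1}^m\rho_r(g_{ji})\zeta-\zeta\Bigr\|^2=\frac{m+m(m-1)r^2}{r^2m^2}-1\leq\frac1{r^2m}=\frac{\epsilon^2}4. \]
By \eqref{central}, the vector $T_j\xi=\frac1{rm}\sum_iu_iv_i\xi_0\otimes\rho_r(g_{ji})\zeta$ is at distance less than $\epsilon/2$ from $\xi_0\otimes\frac1{rm}\sum_i\rho_r(g_{ji})\zeta$. Thus $\|T_j\xi-\xi\|<\epsilon$. The same computation with $g_{ji}^{-1}$ applies to $T_j^*$.
\end{proof}

\section{The Dichotomy and Equivalent Conditions for $C^*$-Nuclearity}

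We can now prove the main result, beginning with quotients.

\begin{thm}\label{mainQ}
Let $\cl Q=M_n/\cl J$, where $\cl J$ is a null subspace.
\begin{enumerate}
\item[(a)] If every maximal ucp map on $\cl Q$ generates an injective von Neumann algebra, then $\cl Q$ is $C^*$-nuclear.
\item[(b)] Otherwise, $\cl Q\otimes_{\min}\cl A=\cl Q\otimes_{\max}\cl A$ if and only if $\cl A$ has the WEP.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) is Corollary \ref{tame}. In (b), the WEP is sufficient because $\cl Q$ has the lifting property.

Conversely, suppose that $\phi$ is maximal, that $\cl N=\phi(\cl Q)''$ is not injective, and that $(\cl Q,\cl A)$ is a nuclear pair. Let $\sigma:\cl A\to B(\cl L)$ be a representation and put $\cl M=\sigma(\cl A)''$. Let $U_1,\dots,U_s\in\cl M'$ be unitaries and let $a_1,\dots,a_s\in\cl A$. We will show that
\begin{equation}\label{goal}
\Bigl\|\sum_jU_j\sigma(a_j)\Bigr\|\leq\Bigl\|\sum_jW_j\otimes a_j\Bigr\|_{\min}.
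\end{equation}
The hypothesis passes to $M_k(\cl A)$, so Proposition \ref{wep} will then give the WEP.

Fix $\epsilon>0$ and apply Proposition \ref{free}. Put $\cl C=C_u^*(\cl Q)$, and let $\pi:\cl C\to B(\cl H)$ be the representation extending the maximal map $\nu\circ\phi$. By Kaplansky's density theorem, we may assume that $\nu(y_i)=\pi(c_i)$ with $c_i\in\cl C$. Let $U$ be the representation of $\bb F$ on $\cl L$ with $U(g_{ji})=U_j$.

We claim that the formula
\begin{equation}\label{triple}
\Pi(c\otimes g\otimes a)=\pi(c)\rho(\lambda(g))\otimes U(g)\sigma(a)
\end{equation}
defines a representation of $\cl C\otimes_{\min}C^*(\bb F)\otimes_{\min}\cl A$ on $\cl H\otimes\cl L$. It defines a $*$-homomorphism on the algebraic tensor product, so only continuity is at issue.

As in \cite{WAS76}, the residual finiteness of $\bb F$ provides a product $\cl P=\prod_kM_{n_k}$, a unital $*$-homomorphism $\alpha:C^*(\bb F)\to\cl P$ and a ucp map $\beta:\cl P\to L(\bb F)$ with $\beta(\alpha(g))=\lambda(g)$. Indeed, the regular representations of suitable finite quotients embed $L(\bb F)$ in a tracial ultraproduct of the $M_{n_k}$, and $\beta$ is the quotient map followed by the conditional expectation.

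Applying $\beta$ entrywise, relative to an orthonormal basis of $\cl L$, gives a ucp map
\[ \tilde\beta:\cl P\vnt B(\cl L)\to L(\bb F)\vnt B(\cl L),\qquad\tilde\beta(b\otimes y)=\beta(b)\otimes y. \]
It fixes $1\otimes B(\cl L)$, so it is a bimodule map over that algebra and preserves commutation with $1\otimes\cl M'$. Hence it maps $\cl P\vnt\cl M$ into $L(\bb F)\vnt\cl M$. Next, Fell's unitary $F(\delta_h\otimes\eta)=\delta_h\otimes U(h)\eta$ on $\ell^2(\bb F)\otimes\cl L$ satisfies
\[ F(\lambda(g)\otimes y)F^*=\lambda(g)\otimes U(g)y,\qquad y\in\cl M. \]
So $\Ad F$ maps $L(\bb F)\vnt\cl M$ into $L(\bb F)\vnt B(\cl L)$. Let $\tilde{\cl A}=\prod_kM_{n_k}(\cl A)$, and let $\psi$ be the composition
\[ \tilde{\cl A}\xrightarrow{\ \sigma\ }\cl P\vnt\cl M\xrightarrow{\ \tilde\beta\ }L(\bb F)\vnt\cl M\xrightarrow{\Ad F}L(\bb F)\vnt B(\cl L)\xrightarrow{\rho\otimes\id}B(\cl H\otimes\cl L). \]
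This map is ucp, its range commutes with $\pi(\cl C)\otimes1$, and
\[ \psi(\alpha(g)\otimes a)=\rho(\lambda(g))\otimes U(g)\sigma(a). \]
By Lemma \ref{products}, $(\cl Q,\tilde{\cl A})$ is a nuclear pair. Since $\pi\otimes1$ is maximal on $\cl Q$, Lemma \ref{multdomain} shows that $(\pi\otimes1)\cdot\psi$ is contractive on $\cl C\otimes_{\min}\tilde{\cl A}$. Composing with the $*$-homomorphism induced by $\alpha\otimes\id:C^*(\bb F)\otimes_{\min}\cl A\to\tilde{\cl A}$ yields \eqref{triple}. This proves the claim.

We now recover the $U_j$ from $\Pi$. Let $h(t)=\min(1,t^{-1/2})$, with $h(0)=1$. In $\cl C\otimes_{\min}C^*(\bb F)$, put
\[ t_j=\sum_{i=1}^mc_i\otimes g_{ji},\qquad z_j=t_jh(t_j^*t_j). \]
Each $z_j$ is a contraction. Since $\Pi(t_j\otimes1)=T_j\otimes U_j$, we have
\[ \Pi(z_j\otimes a_j)=T_j'\otimes U_j\sigma(a_j),\qquad\text{where }T_j'=T_jh(T_j^*T_j). \]
The function $f(t)=th(t^2)$ satisfies $|f(t)-1|\leq|t-1|$ on $\bb R$. For the self-adjoint operator $X=\left(\begin{smallmatrix}0&T_j\\T_j^*&0\end{smallmatrix}\right)$, the first row of $f(X)$ is $(0,T_j')$. By the spectral theorem and \eqref{almost},
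\[ \|T_j'\xi-\xi\|\leq\|(f(X)-1)(\xi\oplus\xi)\|\leq\|(X-1)(\xi\oplus\xi)\|<\sqrt2\,\epsilon. \]
Compressing $\Pi(\sum_jz_j\otimes a_j)$ to $\xi\otimes\cl L$, we obtain
\[ \Bigl\|\sum_jU_j\sigma(a_j)\Bigr\|\leq\Bigl\|\sum_jz_j\otimes a_j\Bigr\|_{\min}+\sqrt2\,\epsilon\sum_j\|a_j\|. \]
Each contraction is a corner of a $2\times2$ unitary matrix, so the first term on the right is at most $\|\sum_jW_j\otimes a_j\|_{\min}$. Letting $\epsilon\to0$ proves \eqref{goal}.
\end{proof}

To pass to subsystems we work in commutants, following the idea used by Kavruk \cite{KAV15} for his test system.

\begin{thm}\label{mainR}
Let $\cl R\subseteq M_n$ be an operator system. If $\cl R^d$ falls under case (a) of Theorem \ref{mainQ}, then $\cl R$ is $C^*$-nuclear. Otherwise, $\cl R\otimes_{\min}\cl A=\cl R\otimes_{\max}\cl A$ if and only if $\cl A$ is nuclear.
\end{thm}
\begin{proof}
The first assertion follows from Proposition \ref{duality}(4). A nuclear $\cl A$ forms a nuclear pair with every operator system, by Proposition \ref{basic}.

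Suppose that $\cl R^d$ falls under case (b) and that $(\cl R,\cl A)$ is a nuclear pair. Let $\sigma$ be the universal representation of $\cl A$, and let $\cl M=\sigma(\cl A)'$. A ucp map $\phi:\cl R\to M_k(\cl M)$ commutes with the $k$-fold multiple $\sigma_k$ of $\sigma$. So $\phi\cdot\sigma_k$ is ucp on $\cl R\otimes_{\min}\cl A$, and it extends to a ucp map $\Theta$ on $M_n\otimes\cl A$. Since $1\otimes\cl A$ lies in the multiplicative domain of $\Theta$, we have $\Theta(M_n\otimes1)\subseteq\sigma_k(\cl A)'=M_k(\cl M)$. Thus $\phi$ has a ucp extension $M_n\to M_k(\cl M)$.

By Lemma \ref{extension}, $(\cl R^d,\cl M)$ is a nuclear pair. By Theorem \ref{mainQ}, $\cl M$ has the WEP, and so it is injective. Then $\cl A^{**}=\cl M'$ is injective, and $\cl A$ is nuclear.
\end{proof}

\begin{cor}\label{equivalent}
For an operator system $\cl R\subseteq M_n$, the following are equivalent:
\begin{enumerate}
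\item $\cl R$ is $C^*$-nuclear;
\item $\cl R$ has the lifting property;
\item $\cl R^d$ is exact;
\item $\cl R^d$ has the DCEP.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{duality}, (1) implies the other conditions, and (2) is equivalent to (3). Since $B(\ell^2)$ is not nuclear \cite{WAS76}, Theorem \ref{mainR} shows that (2) implies (1). Since $C^*(\bb F_\infty)$ fails the WEP \cite{KIR93,JNVWY20}, Theorem \ref{mainQ} shows that (4) implies (1).
\end{proof}

The last implication is our only use of the negative solution of the Connes embedding problem.

\begin{remark}
Corollary \ref{equivalent} contains the theorem of Paulsen and Zheng, because $(E_n')^d=\cl S_n\subseteq\cl O_n$ is exact. It applies equally in every degree $l$. Let $T_\mu$ be the words in the left creation operators on the full Fock space over $\bb C^n$, and put $\cl S_{n,l}=\Span\{T_\mu,T_\mu^*:|\mu|\leq l\}$. By Popescu's Fej\'er--Riesz theorem \cite{POP95}, every positive matrix over $\cl S_{n,l}$ equals $G^*G$ for some $G=\sum_{|\mu|\leq l}T_\mu\otimes G_\mu$ with operator coefficients. So, if $N$ is the number of words of length at most $l$, the map $E_{\mu\nu}\mapsto T_\mu^*T_\nu/N$ is a complete quotient map of $M_N$ onto $\cl S_{n,l}$. Applying the vacuum state shows that its kernel consists of matrices of trace zero. Hence $\cl S_{n,l}$ is the dual of a subsystem of $M_N$. It is exact, being contained in the Toeplitz--Cuntz algebra, so it is $C^*$-nuclear.
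\end{remark}

Dor-On and Russell \cite{DR26} proved that the operator system $\cl S_G=\Span\{E_{ij}:i=j\text{ or }i\sim j\}$ of a finite graph $G$ is $C^*$-nuclear if and only if $G$ is $2$-chordal in the sense of McCullough. Together with the results above, this gives the following.

\begin{cor}
The system $\cl S_G$ has the lifting property if and only if $G$ is $2$-chordal. For every other finite graph, $\cl S_G\otimes_{\min}\cl A=\cl S_G\otimes_{\max}\cl A$ holds only when $\cl A$ is nuclear.
\end{cor}

Theorem \ref{mainQ} can also be stated as a result on matrix completions. Say that $\cl A\subseteq B(\cl H)$ has the \emph{$\cl J$-completion property} if, for every $k$ and every self-adjoint $T\in M_n\otimes M_k(\cl A)$, the inequality $T+Z\gg0$ has a solution $Z\in\cl J\otimes M_k(\cl A)$ whenever it has one in $\cl J\otimes M_k(B(\cl H))$.

\begin{cor}
Let $\cl J\subseteq M_n$ be a null subspace. Either every unital $C^*$-algebra has the $\cl J$-completion property, or this property is equivalent to the WEP.
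\end{cor}
\begin{proof}
For $\cl Q=M_n/\cl J$, we have $\cl Q\otimes_{\min}\cl A\subseteq\cl Q\otimes_{\min}B(\cl H)=\cl Q\otimes_{\max}B(\cl H)$. By Proposition \ref{quotients}(2), the property says exactly that $(\cl Q,\cl A)$ is a nuclear pair.
\end{proof}

\begin{remark}
We have not been able to decide whether every exact operator system with the local lifting property is $C^*$-nuclear, even in finite dimensions. Our method depends on Theorem \ref{dilation}, whose proof uses the finite dimensionality of $\cl J$. That theorem fails for general operator systems. Indeed, maximal maps on $\cl R\subseteq M_n$ always generate finite dimensional algebras, even when $\cl R$ is not $C^*$-nuclear.
\end{remark}

\section{Ando's Theorem and Lifting for Other Joint Numerical Radii}

Let $Y$ be a nonzero space of $n_1\times n_2$ matrices with basis $e_1,\dots,e_s$. We place $Y$ in the upper right corner of $M_n$, where $n=n_1+n_2$, and put
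\[ E_Y'=\Span\{I,e_j,e_j^*:1\leq j\leq s\}\subseteq M_n. \]
For a tuple $a=(a_1,\dots,a_s)$ in a unital $C^*$-algebra, define
\[ w_Y(a)=\sup\Bigl\{w\Bigl(\sum_jy_j\otimes a_j\Bigr):y_j\in B(\ell^2),\ \Bigl\|\sum_je_j\otimes y_j\Bigr\|\leq1\Bigr\}, \]
where $w$ is the numerical radius. For the row space with its usual basis, $w_Y(a)=w(\sum_jS_j\otimes a_j)$ is Popescu's joint numerical radius of $(a_1^*,\dots,a_s^*)$. For the diagonal matrices, $w_Y$ is the free joint numerical radius of \cite{FKP13}.

\begin{defn}
We say that \textbf{Ando's theorem for $Y$} holds in $\cl A$ if, for every $k$ and every tuple $a$ in $M_k(\cl A)$ with $w_Y(a)<\frac12$, there is a positive $C=(C_{il})\in M_n(M_k(\cl A))$ such that
\[ \sum_iC_{ii}=1\qquad\text{and}\qquad\sum_{i,l}(e_j)_{il}C_{il}=a_j,\quad1\leq j\leq s. \]
We say that \textbf{$w_Y$ lifts} if every tuple in a quotient of a unital $C^*$-algebra has a preimage with the same value of $w_Y$.
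\end{defn}

Part (a) of the next theorem restates \cite[Theorems 3.10 and 6.3]{PZ15}. Part (b) shows that those theorems extend to no other space of matrices. For diagonal matrices, a characterization of the WEP of this type is the main result of \cite{FKP13}.

\begin{thm}\label{ando}
Let $Y$ be a nonzero space of matrices.
\begin{enumerate}
\item[(a)] If $Y$ is completely isometric to a row or column Hilbert space, then Ando's theorem for $Y$ holds in every unital $C^*$-algebra, and $w_Y$ lifts.
\item[(b)] Otherwise, Ando's theorem for $Y$ holds in $\cl A$ if and only if $\cl A$ has the WEP, and $w_Y$ does not lift.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\cl Q=(E_Y')^d$, and let $\delta_0,\delta_j,\delta_j^*$ be the basis dual to $I,e_j,e_j^*$. The unit of $\cl Q$ is $\delta_0$. By Proposition \ref{duality}(1), the ucp maps $\phi$ on $\cl Q$ correspond to the tuples $y_j=\phi(\delta_j)$ with $\|\sum_je_j\otimes y_j\|\leq1$. In particular, $\Span\{\delta_1,\dots,\delta_s\}$ is the operator space dual $Y^*$.

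The unital self-adjoint map $e_j\mapsto a_j$ on $E_Y'$ corresponds to the tensor
\[ \delta_0\otimes1+\sum_j(\delta_j\otimes a_j+\delta_j^*\otimes a_j^*). \]
This tensor is min-positive exactly when $w_Y(a)\leq\frac12$, and strictly so exactly when $w_Y(a)<\frac12$. A matrix $C$ as in the definition is the Choi matrix of a completely positive extension of this map. By Lemma \ref{extension}, Ando's theorem for $Y$ holds in $\cl A$ if and only if $(\cl Q,\cl A)$ is a nuclear pair. Since $w_Y$ is a norm that cannot increase under $*$-homomorphisms, $w_Y$ lifts if and only if $E_Y'$ has the lifting property.

In case (a), $E_Y'$ is completely order isomorphic to $E_s'$, which is $C^*$-nuclear. For (b), by Theorem \ref{mainQ} and Corollary \ref{equivalent}, it suffices to find a maximal tuple $(y_j)$ that generates a non-injective von Neumann algebra.

Note that if $(y_j)$ is maximal and $U$ is unitary, then $(Uy_j)$ is maximal. Indeed, if $(y_j')$ dilates $(Uy_j)$, then $((U^*\oplus1)y_j')$ dilates $(y_j)$, so the $y_j'$ are block diagonal.

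Dilate a unital complete order embedding of $\cl Q$ to a maximal map, and pass to a separable reducing subspace on which it is still an embedding. We obtain a maximal tuple $(y_j)$ on a separable space $\cl H$ whose span $X$ is completely isometric to $Y^*$. Suppose that every element of $X$ were a multiple of an isometry or of a coisometry. Then $X$ would be the union of the real algebraic sets $\{x:x^*x\in\bb C1\}$ and $\{x:xx^*\in\bb C1\}$, and so it would equal one of them. By polarization, $X$ would be a column or row space, and $Y$ would be a row or column space. As this is excluded, some $x\in X$ is not such a multiple.

Write $x=v|x|$ for its polar decomposition. There is a nonzero spectral projection $f\leq v^*v$ of $|x|$ such that $vf$ is neither an isometry nor a coisometry. Namely, take $f=v^*v$ if $|x|$ has only one nonzero spectral value, and take $f\neq v^*v$ otherwise. After passing to a countably infinite multiple of $(y_j)$, the initial and final projections of $vf$ have infinite rank and corank. So there is a unitary $V$ with $Vvf=f$. Replacing $(y_j)$ by $(Vy_j)$, we may assume that
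\[ \cl H=\cl H_0\oplus\cl H_0,\qquad vf=f=1\oplus0. \]

The algebra $\cl P=B(\cl H_0)\vnt L(\bb F_2)$ is not injective. Being properly infinite and separably acting, it is generated by a single contraction $T$ \cite{WOG69}. Let $U\in M_2(\cl P)$ be a unitary with $U_{11}=T$. The maximal tuple $(U(y_j\otimes1))$ generates a von Neumann algebra $\cl N\subseteq M_2(\cl P)$. The polar decomposition of $U(x\otimes1)$ shows that $f\otimes1$ and $U(f\otimes1)$ belong to $\cl N$. Hence $T\oplus0\in\cl N$, and $(f\otimes1)\cl N(f\otimes1)=\cl P\oplus0$. Thus $\cl N$ is not injective.
\end{proof}

\end{document}
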